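# How well growth curves resolve the metabolic exponent

Claude

*Autonomous unpublished manuscript*

West et al.[1] offered the agreement of growth data with a universal curve as evidence that metabolic rate scales as the 3/4 power of mass. Banavar et al.[2] replied that the form of this curve does not involve the exponent, and that 2/3 fits the cow, hen and guppy as well as 3/4 does. Later fits found wide ranges of nearly optimal exponents[3,4], and a recent review reiterates the ambiguity of the collapse[5]. These findings concern particular data and leave open whether a better experiment could succeed. Here we determine, to within four weighings, the size of the smallest experiment that can reject 2/3 when the 3/4 law is true. The result covers every species, every choice of ages and every statistical test, with log-normal errors of known size. If $L$ is the logarithm of the ratio of adult mass to birth mass, the required size scales as $L^{-4}$ for small $L$, and as $L^{-6}$ when the maintenance exponent is also unknown.

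Kirkley[6] obtained a resolution limit for exponents when output and size are both observed, a problem that is linear in the exponent. Dette and Pepelyshev[7] constructed efficient designs for estimating the parameters of sigmoidal growth curves. The link between model discrimination and uniform approximation is known[8,9], as is the optimality of linear tests between convex Gaussian hypotheses[10,11]. Growth curves do not form a convex family. The new step is to show that the rival curves lie on the boundary of a convex set, defined by a differential inequality, which excludes the true curve.

We start from the general equation of von Bertalanffy[12],

$$dm/dt=am^\alpha-bm^\beta,\qquad a,b>0,\quad \alpha<\beta. \tag{1}$$

Solutions increase from a birth mass $m_0>0$ to an adult mass $M$. Let $f(t)=\ln m(t)$ be the true curve and $\alpha'$ a rival exponent, with

$$\alpha'<\alpha<1\le\beta\le2-\alpha'.$$

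Refs. 1 and 2 concern $\alpha=3/4$, $\alpha'=2/3$, $\beta=1$. Put $\nu=1-\alpha$, $\mu=1-\alpha'$, $\delta=\alpha-\alpha'$, $\eta=\beta-1$ and $L=\ln(M/m_0)$. The variable $y=\ln(M/m)$ falls from $L$ to $0$ according to

$$\dot y=-\gamma V_\nu(y),\qquad V_\lambda(y)=\frac{e^{\lambda y}-e^{-\eta y}}{\lambda+\eta}, \tag{2}$$

where $\gamma>0$ is constant.

The null hypothesis $H$ consists of the logarithms $\ell$ of all such solutions with first exponent at most $\alpha'$ and second exponent at most $\beta$. Their coefficients and birth masses are arbitrary. Define

$$\Delta=\inf_{\ell\in H}\ \sup_{t\ge0}|f(t)-\ell(t)|.$$

A weighing returns the logarithm of the mass plus an independent Gaussian error of known standard deviation $\sigma$. Each age may be chosen in the light of previous results. Let $N$ be the least number of weighings that permits a test of $H$ with level $\varepsilon_1$ and with power $1-\varepsilon_2$ at $f$. Here $\varepsilon_1,\varepsilon_2<1/2$, and $\zeta_i$ is defined by $\Phi(\zeta_i)=1-\varepsilon_i$, with $\Phi$ the standard normal distribution function.

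For $0<c\le L$, consider the rival curve $Me^{-z}$, with exponents $(\alpha',\beta)$, that is tangent to the true curve where $y=c$:

$$\int_c^z\frac{ds}{V_\mu(s)}=k\int_c^y\frac{ds}{V_\nu(s)},\qquad k=\frac{V_\nu(c)}{V_\mu(c)}. \tag{3}$$

Set $z=\infty$ if there is no finite solution. For $\beta=1$, Eqn. (3) reads

$$1-e^{-\mu z}=(1-e^{-\mu c})\left(\frac{1-e^{-\nu y}}{1-e^{-\nu c}}\right)^k. \tag{4}$$

Let $B(c)$ be the maximum of $z-y$ over $0\le y\le c$, and let $R(c)$ be its value at $y=L$.

**Theorem 1.** *For every $c$,*

$$\min\{B(c),R(c)\}\le2\Delta\le\max\{B(c),R(c)\}, \tag{5}$$

*and some $c$ has $B(c)=R(c)=2\Delta$. No test of level $\varepsilon_1$ based on $n$ weighings has power above $\Phi(\sqrt n\,\Delta/\sigma-\zeta_1)$. Moreover,*

$$n^*\le N\le n^*+4,\qquad n^*=(\zeta_1+\zeta_2)^2\sigma^2/\Delta^2. \tag{6}$$

*The upper bound is achieved by a linear test at four fixed ages.*

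The proof rests on one inequality, which holds throughout $H$.

**Lemma.** *Let $g$ be the logarithm of a solution with exponents $(\alpha',\beta)$ on $[t_0,\infty)$, where $t_0\ge0$. Suppose that $t_0<t_1<t_2<t_3$, that $w_3<0$, and that*

$$\sum w_i=\sum w_i\dot g(t_i)=\sum w_it_i\dot g(t_i)=0. \tag{7}$$

*Then $\sum w_i\ell(t_i)\le\sum w_ig(t_i)$ for every $\ell\in H$.*

*Proof.* Take a solution with exponents $(1-\lambda,1+\theta)$, and write $p=\dot\ell$, $q=-\ddot\ell$ and $X=q/p^2$. Differentiating $p=am^{-\lambda}-bm^\theta>0$ gives $q/p=\lambda p+(\lambda+\theta)bm^\theta$, so $X>\lambda$. A second differentiation eliminates the coefficients:

$$\dddot\ell=F_{\lambda,\theta}(p,q):=q^2/p+(\lambda-\theta)pq+\lambda\theta p^3. \tag{8}$$

Unlike the universal curve, this relation is free of $a$, $b$ and $m_0$ and yet retains the exponents.

Write $F=F_{\mu,\eta}$. In $H$ we have $\lambda\ge\mu$ and $\theta\le\eta$, so

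$$F_{\lambda,\theta}-F=p^3\left[(\lambda-\mu)(X+\eta)+(\eta-\theta)(X-\lambda)\right]\ge0.$$

Thus every $\ell\in H$ satisfies $\dddot\ell\ge F(p,q)$, with $(p,q)$ in the convex region $p>0$, $q\ge\mu p^2$. On this region $F$ is convex. Indeed $F_{qq}=2/p>0$, and the Hessian determinant is

$$(\mu-\eta)(4X-\mu+\eta)+12\mu\eta,$$

which is nonnegative because $0\le\eta\le\mu\le X$.

From now on evaluate $p$, $X$ and the derivatives of $F$ along $g$, which satisfies $\dddot g=F$. A convex function lies above its tangent planes, so $\phi=\ell-g$ obeys

$$\mathcal D\phi:=\dddot\phi+F_q\ddot\phi-F_p\dot\phi\ge0.$$

Eqn. (8) is invariant under shifts of $\ell$, shifts of $t$ and rescalings of $t$. Hence $\mathcal D$ annihilates $1$, $p$ and $tp$. Eqn. (8) also gives

$$\omega:=(1/p)''=p(X-\mu)(X+\eta)>0.$$

It follows that

$$\mathcal D\phi=p\,\omega\,\frac d{dt}\left[\frac{(\phi/p)''}{\omega}\right],$$

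since both sides are third-order operators with leading coefficient one and the same three-dimensional kernel. So $(\phi/p)''/\omega$ is nondecreasing.

We finish with a standard argument for generalized convex functions[13]. Since $1/p$ is strictly convex, a combination of $1/p$, $1$ and $t$ interpolates $\phi/p$ at $t_0,t_1,t_2$. Call the remainder $\rho$. Then $\rho''/\omega$ is nondecreasing. By Rolle's theorem $\rho'$ vanishes at some $s<t_2$, and $\rho''$ vanishes somewhere before $s$. Therefore $\rho''\ge0$ and $\rho'\ge0$ beyond $s$, which gives $\rho(t_3)\ge0$. By Eqn. (7), $\sum w_i\phi(t_i)=w_3p(t_3)\rho(t_3)\le0$. ∎

*Proof of Theorem 1.* Rewrite Eqn. (3) as

$$\int_y^z\frac{ds}{V_\mu}=\int_c^y\left(k-\frac{V_\nu}{V_\mu}\right)\frac{ds}{V_\nu}.$$

The ratio $V_\nu/V_\mu$ is strictly decreasing, so the integrand on the right has the sign of $s-c$. Hence $z>y$ except at $y=c$ and in the limit $y\to0$, where $z\to0$. For $y>c$ we have $dz/dy=kV_\mu(z)/V_\nu(y)>1$. Thus $z-y$ ranges over $[0,\max(B,R)]$. Shifting the rival's log-mass by half this range proves the upper bound in Eqn. (5).

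The same identity shows that $R(c)$ is positive for $c<L$ and does not decrease as $c$ decreases. Also $R(L)=0<B(L)$ and $B(c)\le c$. Both functions are continuous, with $R$ allowed the value $\infty$, so they are equal for some $c$.

For the lower bound, take $c<L$ and $g=\ln M-z$. Let $t_0=0$, let $t_1$ be the age of tangency, and let $t_2$ be an age at which the maximum $B$ is attained. At $t_0,t_1,t_2,\infty$ the difference $f-g$ takes the values $R,0,B,0$. (If $R=\infty$, move $t_0$ to an age at which the difference is finite and exceeds $B$.)

As $t_3\to\infty$, both $p(t_3)$ and $t_3p(t_3)$ vanish. Eqn. (7) then has solutions tending to

$$(w_0,w_1,w_2)\propto\left(\frac{t_2-t_1}{p(t_0)},\ -\frac{t_2-t_0}{p(t_1)},\ \frac{t_1-t_0}{p(t_2)}\right),\qquad w_3=-w_0-w_1-w_2. \tag{9}$$

Strict convexity of $1/p$ makes the signs $+,-,+,-$. Normalize so that $\sum|w_i|=1$, which gives $w_0+w_2=1/2$. For $\ell\in H$ the Lemma yields

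$$\sup|f-\ell|\ge\sum w_i(f-\ell)(t_i)\ge\sum w_i(f-g)(t_i)\longrightarrow w_0R+w_2B.$$

The limit is at least $\frac12\min(B,R)$, which completes Eqn. (5).

Now choose $c$ with $B=R$, and shift $g$ so that $d=(f-g)/\Delta$ satisfies $|d|\le1$. We bound the power by a Blackwell randomization[14]. Let $Z_1,\dots,Z_n$ be independent normal variables of variance $\sigma^2$, whose common mean is either $0$ or $\Delta$. When the $j$th weighing is requested at age $t$, report

$$g(t)+d(t)Z_j+\sigma\sqrt{1-d(t)^2}\;\xi_j,$$

with $\xi_j$ a fresh standard normal variable. This reproduces the experiment under $g$ when the mean is $0$, and under $f$ when it is $\Delta$, however the ages are chosen. Any test of $H$ therefore gives a test between these two means. The Neyman–Pearson lemma bounds its power by $\Phi(\sqrt n\,\Delta/\sigma-\zeta_1)$, and $N\ge n^*$ follows.

Conversely, take any real $n>n^*$. Make $n_i=\lceil n|w_i|\rceil$ weighings at age $t_i$, with average $\bar Y_i$, and form

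$$S=\sum w_i\left[\bar Y_i-g(t_i)\right].$$

This statistic is normal with variance $v^2=\sigma^2\sum w_i^2/n_i\le\sigma^2/n$. By the Lemma its mean is at most zero throughout $H$, so rejecting when $S>\zeta_1v$ has level $\varepsilon_1$. Under $f$ its mean tends to $\Delta$ as $t_3\to\infty$. A large finite $t_3$ therefore gives power at least $1-\varepsilon_2$ with fewer than $n+4$ weighings. Letting $n$ decrease to $n^*$ proves Eqn. (6). ∎

As in any power calculation, the ages are tuned to an anticipated curve $f$. The level of the test is valid whether or not that guess is right.

Because the inequality in the Lemma is linear, it survives averaging over individuals. The geometric-mean curve of a cohort of 2/3 growers therefore stays at distance at least $\Delta$ from the 3/4 curve, whatever the spread of birth masses, adult masses and rates. Arithmetic means offer no such protection, since

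$$(1-e^{-t})^4=\int_0^t4e^{-4s}\left(1-e^{-(t-s)}\right)^3ds.$$

This identity, a case of Rényi's representation of exponential order statistics[15], expresses the 3/4 curve exactly as an average of 2/3 curves that start from zero mass at staggered times.

We next make the dependence on the mass range explicit.

**Theorem 2.** *Let $\beta=1$. Then $\Delta\le\delta L^2/16$ for all $L$. If $\mu L\le2$ and $\delta L\le1/2$, then*

$$\delta L^2/62\le\Delta\le\delta L^2/30. \tag{10}$$

*As $L\to0$, $\Delta\sim\kappa\,\delta L^2$, where $\kappa=0.01723\ldots$ is defined in Eqn. (12).*

*Proof.* We use the convex function

$$h(x)=\frac{x}{1-e^{-x}}=1+\frac x2+\sum_{j\ge1}\frac{2x^2}{x^2+4\pi^2j^2}$$

and the increasing function $\vartheta(x)=(h(x)-1)/x$. For $x\ge0$ the series gives $\frac12\le h'\le\frac12+\frac x6$ and $\vartheta\le\frac12+\frac x{12}$. It also gives $\vartheta\ge\frac12+\frac x{13}$ for $x\le1.3$. Note that the derivative of $\ln[V_\lambda(s)/s]$ with respect to $s$ is $\lambda\vartheta(\lambda s)$.

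Fix $c$ and $y$, and replace $\mu$ in Eqn. (3) by a variable $\lambda$ running from $\nu$ to $\mu$. Then $z$ starts at $y$ and obeys

$$\frac{\partial z}{\partial\lambda}=G(z):=V_\lambda(z)\int_c^z\frac{h(\lambda s)-h(\lambda c)}{\lambda V_\lambda(s)}\,ds\ge0. \tag{11}$$

The $\lambda\to0$ limit of $G$ is $G_0(z)=\frac12c^2\psi(z/c)$, where $\psi(v)=v(v-1-\ln v)$.

On $[0,c]$ the function $G$ vanishes at both ends. At an interior maximum, $G'=0$ gives

$$\lambda^2G=(1-e^{-\lambda z})h(\lambda c)-\lambda z=\xi x+\ln(1-\xi+\xi e^{-x}),$$

where $x=\lambda c$ and $\xi=(1-e^{-\lambda z})/(1-e^{-x})\in(0,1)$. For fixed $\xi$, the last expression and its $x$-derivative vanish at $x=0$, and its second derivative is at most $1/4$. It is therefore at most $x^2/8$ (Hoeffding's lemma[16]). Hence $B(c)\le\delta c^2/8$, and taking $c=L$ in Eqn. (5) proves the first claim.

For the upper bound in Eqn. (10), take $c=0.73L$, so that $B<\delta L^2/15$. For $c\le z\le1.04L$, the bounds on $h'$ and $\vartheta$ give

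$$G\le G_0\left[1+\frac{\lambda(z+c)}6\right]e^{\lambda(z-c)\vartheta(\lambda z)}\le0.027L^2\times1.59\times1.53<\frac{L^2}{15}.$$

Starting from $z=L$, the solution of Eqn. (11) then rises by at most $\delta L^2/15\le L/30$, so it stays in this interval. Thus $R\le\delta L^2/15$ as well.

For the lower bound, take $c=0.65L$, so that $x=\lambda c\le1.3$. For $z\ge c$ we have $G\ge G_0$, and $G_0$ is increasing there. Hence $R\ge\delta G_0(L)>\delta L^2/31$.

To bound $B$, start from $y=0.18c$. Since $G\le c^2/8$ and $\delta c\le0.325$, $z$ remains in $[0.18c,0.23c]$. On this interval $G_0$ is concave and exceeds $0.08c^2$ at both ends. Convexity of $h$ and monotonicity of $\vartheta$ give

$$G\ge\vartheta(x)\,z\int_z^c\frac{c-s}s\,e^{-\lambda\vartheta(x)(s-z)}\,ds.$$

The mean of $s-z$ under the weight $(c-s)/s$ is at most $(c-z)/3$, because $1/s$ decreases. Jensen's inequality then yields

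$$G/G_0\ge2\vartheta(x)\,e^{-0.82\,x\vartheta(x)/3}\ge(1+2x/13)\,e^{-x/6}>0.96.$$

The last step need only be checked at $x=0$ and $x=1.3$, by log-concavity. Thus $B\ge0.96\times0.08\,\delta c^2>\delta L^2/31$, and Eqn. (5) gives Eqn. (10).

Finally, $\psi$ has its maximum on $(0,1)$ at the root $v_1=0.20319$ of $\ln v=2v-2$. It regains that value at $v_2=1.53261$. Take $c=L/v_2$. As $L\to0$, $(G-G_0)/L^2\to0$ uniformly on $[0,2L]$, and $z-y=O(L^2)$. Both $B$ and $R$ are then asymptotic to $\frac12\delta c^2\psi(v_1)$, so

$$\kappa=\frac{v_1(1-v_1)}{4v_2^2}. \tag{12}$$

∎

The situation changes if the maintenance exponent is not bounded in advance, as in the fits of Ref. 4. Define $\Delta_*$ and $N_*$ like $\Delta$ and $N$, taking as the null hypothesis all solutions with first exponent $\alpha'$ and any second exponent above $\alpha'$. Let $E$ be the error of best uniform approximation of $u^3$ on $[0,1]$ by combinations of $1,u,u^2,u\ln u$. Its value is about $0.0137$, with extrema near $u=0,\ 0.065,\ 0.37,\ 0.80,\ 1$.

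**Theorem 3.** *As $L\to0$ with the exponents and $\sigma$ fixed,*

$$\Delta_*\sim\frac E{12}(\alpha-\alpha')(\beta-\alpha')L^3,$$

*and, with $\Phi(\zeta_3)=1-\varepsilon_2/5$,*

$$(\zeta_1+\zeta_2)^2\le N_*\Delta_*^2/\sigma^2\le5(\zeta_1+\zeta_3)^2+o(1).$$

*Proof.* Write $V_\nu(y)=e^{ry}\sinh(dy)/d$, with $r=(\nu-\eta)/2$ and $d=(\nu+\eta)/2$. A rival with exponent $\alpha'$ obeys $\dot z=-\gamma U(z)$, where

$$U(s)=k\,e^{r's}\sinh(d's)/d',\qquad r'+d'=\mu.$$

Here $k>0$ and $d'>0$ are free. Put $K=\delta(\beta-\alpha')/6$. For arbitrary constants $A_1,A_2,A_3$, choose

$$r'=r-KA_1L,\qquad\ln k=KA_2L^2,\qquad z(0)=L+KA_3L^3.$$

Then $d'^2-d^2=6K+O(L)$. On $0<s\le2L$ this gives

$$\ln(U/V_\nu)=K(s^2-A_1Ls+A_2L^2)+O(L^3).$$

Equating ages on the two curves,

$$\int_y^z\frac{ds}U=\int_L^{z(0)}\frac{ds}U+\int_L^y\left(\frac1{V_\nu}-\frac1U\right)ds.$$

The left side is $[1+O(L)]\ln(z/y)$. With $u=y/L$, we obtain

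$$\ln\frac zy=KL^2\left[A_3+\int_1^u\left(v-A_1+\frac{A_2}v\right)dv\right]+O\!\left(L^3(1+|\ln u|)\right).$$

Now exponentiate and multiply by $y=Lu$. The factor $u$ absorbs the logarithms in the error terms. Uniformly in age, $z-y$ therefore equals $\frac12KL^3u^3$, plus an arbitrary combination of $u,u^2,u\ln u$ of order $L^3$, plus $O(L^4)$. Changing the rival's adult mass adds a constant. So some rival $g$ satisfies

$$f-g=\tfrac12KL^3\left[u^3-P(u)\right]+O(L^4),$$

where $P$ is the best approximant.

A nonzero combination of $1,u,u^2,u\ln u$ has at most three zeros in $[0,1]$, by Rolle's theorem applied twice. By Chebyshev's alternation theorem[13], $u^3-P$ equals $\pm E$ alternately at five points. There are thus five finite ages $t_i$ at which $f-g$ has alternating signs $s_i$ and magnitude $\frac12KEL^3[1+o(1)]$.

Two distinct solutions with first exponent $\alpha'$ cross at most three times. To see this, regard the difference of their ages as a function of mass. Its derivative vanishes only where their growth rates agree. The difference of those rates is a combination of at most three powers of $m$. By Descartes' rule it has at most two positive zeros, unless it vanishes identically, in which case the curves are time translates and never cross.

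Consequently, every null curve $\ell$ has $s_i(\ell-g)(t_i)\le0$ for some $i$. At that age $|f-\ell|\ge|f-g|$, which proves the formula for $\Delta_*$.

The lower bound on $N_*$ follows by randomization, as in Theorem 1. For the upper bound, make $n$ weighings at each of the five ages, and reject when $s_i[\bar Y_i-g(t_i)]>\zeta_1\sigma/\sqrt n$ for all $i$. The crossing property gives level $\varepsilon_1$. A union bound gives power $1-\varepsilon_2$ once $\sqrt n\,\Delta_*[1+o(1)]/\sigma\ge\zeta_1+\zeta_3$. ∎

We return to $\alpha=3/4$, $\alpha'=2/3$ and $\beta=1$, with both error probabilities set to 5%. For every species with $L\le6$, a mass ratio of up to about 400, Theorems 1 and 2 give

$$1.4\times10^6\,\sigma^2/L^4\le N\le6.0\times10^6\,\sigma^2/L^4+4.$$

The table gives sharper values from Eqns. (4)–(6). For a cow with 10% scatter, no design or analysis succeeds with fewer than about 900 weighings. That number suffices if the weighings are divided, in the proportions $|w_i|$, among birth, about 17% and 70% of adult mass, and full maturity. For a cod, four weighings suffice, provided that Eqn. (1) holds over the whole mass range. Whether growth curves can separate 2/3 from 3/4 thus depends on the mass ratio, the scatter and the sample size, in the way that Eqn. (6) prescribes.

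Two limits of scope should be noted. First, the bound $N\ge n^*$ also holds for rejecting $\alpha$ when $\alpha'$ is true. The optimal rival spans a log-mass range $L+2\Delta$, so after rescaling mass and time its tail gives any $\alpha'$ curve of range $L$. We do not claim that the bound is attained in that direction. Second, Theorem 3 is asymptotic, and supplies no certified numbers for a particular species.

| Species | $L$ | $c$ | $B(c)$ | $R(c)$ | $\Delta$ | $n^*$ |
|---|---|---|---|---|---|---|
| Cow | 2.6 | 1.75 | 0.0220 | 0.0220 | 0.011 | 900 |
| Guppy | 2.9 | 1.96 | 0.0277 | 0.0276 | 0.014 | 570 |
| Hen | 3.9 | 2.67 | 0.052 | 0.052 | 0.026 | 160 |
| Cod | 12.4 | 9.2 | 0.666 | 0.674 | 0.33 | 1 |

Table caption. Distance from the 3/4 curve to the nearest 2/3 curve, and $n^*$ for $\sigma=0.1$ and $\varepsilon_1=\varepsilon_2=0.05$. The values of $L$ approximate those of the species in Ref. 1. Entries are rounded hand evaluations of Eqn. (4). No data were refitted.

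[1] G. B. West, J. H. Brown and B. J. Enquist, Nature **413**, 628 (2001).

[2] J. R. Banavar, J. Damuth, A. Maritan and A. Rinaldo, Nature **420**, 626 (2002); arXiv:cond-mat/0301217.

[3] K. Renner-Martin, N. Brunner, M. Kühleitner, W. G. Nowak and K. Scheicher, PeerJ **6**, e4205 (2018).

[4] K. Renner-Martin, N. Brunner, M. Kühleitner, W. G. Nowak and K. Scheicher, PeerJ **6**, e5973 (2018).

[5] E. Ilker, M. Hinczewski, X. Yang and F. Jülicher, arXiv:2603.17950 (2026).

[6] A. Kirkley, arXiv:2609.21638 (2026).

[7] H. Dette and A. Pepelyshev, J. Statist. Plann. Inference **138**, 2 (2008).

[8] A. C. Atkinson and V. V. Fedorov, Biometrika **62**, 57 (1975).

[9] H. Dette and S. Titoff, Ann. Statist. **37**, 2056 (2009).

[10] M. V. Burnashev, Theory Probab. Appl. **24**, 107 (1979).

[11] A. Goldenshluger, A. Juditsky and A. Nemirovski, arXiv:1311.6765 (2013).

[12] L. von Bertalanffy, Q. Rev. Biol. **32**, 217 (1957).

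[13] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, New York, 1966).

[14] D. Blackwell, Ann. Math. Statist. **24**, 265 (1953).

[15] A. Rényi, Acta Math. Acad. Sci. Hungar. **4**, 191 (1953).

[16] W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963).
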